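\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diw}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\title{The classical obstacle problem with fractional Sobolev coefficients:\\
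a short proof from linear elliptic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Geraci's quasi-monotonicity formulae and free boundary
theorem for the obstacle problem with coefficients in a fractional Sobolev space.
No result from the theory of free boundaries is assumed. Blow-ups are classified by
the Poincar\'e inequality on the sphere, and the Taylor expansion of a harmonic
function replaces the epiperimetric inequality. The free boundary theorem is
obtained for every positive Dini continuous linear term.
\end{abstract}

\section{Introduction}

The obstacle problem describes an elastic membrane constrained to stay above a rigid
body. Its central question is the regularity of the boundary of the contact region.
For the Laplacian the answer is due to Caffarelli \cite{Caf77,Caf98}. Weiss
\cite{Weiss} and Monneau \cite{Mon03} later gave a variational approach based on
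monotonicity formulae. That approach was carried over to Lipschitz coefficients by
Focardi, Gelli and Spadaro \cite{FGS}, and to fractional Sobolev coefficients by
Geraci \cite{Ger}. Our purpose is to prove the three main theorems of \cite{Ger} by
simpler means.

Let $\Om\subset\R^n$, $n\geq2$, be smooth, bounded and open. Let $u$ minimize
\[
 \mathcal E(v):=\int_\Om\big(\langle\A\nabla v,\nabla v\rangle+2fv\big)
\]
among the nonnegative functions of $H^1(\Om)$ with a given trace, and let
$\Gamma_u:=\partial\{u=0\}\cap\Om$ be its free boundary. With
$\omega(t):=\sup_{|x-y|\leq t}|f(x)-f(y)|$, the hypotheses of \cite{Ger} are:
\begin{itemize}
\item[(H1)] $\A\in W^{1+s,p}(\Om;\R^{n\times n})$, with $s>\frac1p$ and
$p>\min\big\{\frac{n^2}{n(1+s)-1},n\big\}$;
\item[(H2)] $\A$ is symmetric and continuous, and
$\Lambda^{-1}I_n\leq\A\leq\Lambda I_n$;
\item[(H3)] $f\geq c_0>0$ and $\int_0^1\frac{\omega(t)}t\,dt<\infty$;
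\item[(H4)] $f\geq c_0>0$ and $\int_0^1\frac{\omega(t)}t|\log t|^a\,dt<\infty$
for a given $a\geq1$.
\end{itemize}
Note that (H4) implies (H3). Let $\Theta>n$ be the exponent of \cite{Ger}, recalled in
\eqref{Theta}, and set
\[
 \gamma:=1-\frac n\Theta,\qquad \delta(r):=r^\gamma+\omega(r),\qquad
 \sigma(r):=\int_0^r\frac{\delta(t)}t\,dt .
\]
The quasi-monotonicity formulae are stated under the normalization
\begin{equation}\label{norm}
 0\in\Gamma_u,\qquad \A(0)=I_n,\qquad f(0)=1,
\end{equation}
for $0<r<\bar r:=\min\{1,\frac12\dist(0,\partial\Om)\}$. Put $u_r(y):=u(ry)/r^2$,
$\nu(y):=y/|y|$, $\mu:=\langle\A\nu,\nu\rangle$ and
\begin{align*}
 \Phi(r)&:=\int_{B_1}\big(\langle\A(ry)\nabla u_r,\nabla u_r\rangle+2f(ry)u_r\big)
          -2\int_{\partial B_1}\mu(ry)\,u_r^2,\\
 \Psi(w)&:=\int_{B_1}\big(|\nabla w|^2+2w\big)-2\int_{\partial B_1}w^2 .
\end{align*}
Integrals on spheres are taken with respect to $\mathcal H^{n-1}$. The sign of the
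boundary term in $\Phi$ is that of \cite[Section 5]{Ger}. We denote by $\PP$ the set
of nonnegative $2$-homogeneous polynomials $v$ with $\Delta v=1$. The regular and
singular sets $\Reg(u)$ and $\Sing(u)$ are introduced in Definition \ref{regsing}.

\begin{teo}[Weiss' quasi-monotonicity formula]\label{Weiss}
Assume {\rm(H1)--(H3)} and \eqref{norm}. For every $C_3\geq0$ there are $C_4,c>0$
such that
\[
 F(r):=e^{C_3r^\gamma}\Phi(r)
 +C_4\int_0^r\Big(t^{-\frac n\Theta}+\frac{\omega(t)}t\Big)e^{C_3t^\gamma}\,dt
\]
is nondecreasing on $(0,\bar r)$ and, for a.e.\ $r$,
\begin{equation}\label{W1}
 F'(r)\geq\frac{2e^{C_3r^\gamma}}{r^{n+2}}\int_{\partial B_r}
 \mu\Big(\langle\mu^{-1}\A\nu,\nabla u\rangle-2\frac ur\Big)^2 .
\end{equation}
Moreover, $\Phi$ has a finite limit $\Phi(0^+)$, and
\begin{equation}\label{W2}
 \Phi(r)-\Phi(0^+)\geq F(r)-\Phi(0^+)
 -c\Big(r^\gamma+\int_0^r\frac{\omega(t)}t\,dt\Big).
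\end{equation}
\end{teo}

\begin{teo}[Monneau's quasi-monotonicity formula]\label{Monneau}
Assume {\rm(H1)--(H3)} and \eqref{norm}. Let $0\in\Sing(u)$, $v\in\PP$ and
$M(r):=\int_{\partial B_1}(u_r-v)^2$. Then $M+C\sigma$ is nondecreasing on
$(0,\bar r)$ for some $C>0$. If {\rm(H4)} holds and
\[
 G(r):=r^\gamma+\int_0^r\frac{\omega(t)}t\,dt
 +\int_0^r\frac{dt}t\int_0^t\frac{\omega(\tau)}\tau\,d\tau,
\]
then for some $C_5>0$ the function $M+C_5G$ is nondecreasing on $(0,\bar r)$, and
\begin{equation}\label{M1}
 (M+C_5G)'(r)\geq\frac2r\big(F(r)-\Psi(v)\big).
\end{equation}
The constants do not depend on $v$.
\end{teo}

To describe the free boundary we fix $\beta:=\frac{1+\gamma}2\in(\gamma,1)$ and define
\begin{equation}\label{rho}
 \varrho(t):=\int_0^1\min\big\{1,(t/r)^\beta\big\}\,\frac{\delta(r)}r\,dr .
\end{equation}
This function is nondecreasing, and $\varrho(Rt)\leq R\varrho(t)$ for $R\geq1$. Under
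(H3), dominated convergence gives $\varrho(0^+)=0$.

\begin{teo}\label{FB}
Assume {\rm(H1)--(H3)}. Then $\Gamma_u$ is the disjoint union of $\Reg(u)$ and
$\Sing(u)$, and the blow-up at each of its points is unique.
\begin{itemize}
\item[(i)] $\Reg(u)$ is relatively open in $\Gamma_u$. Near each regular point,
$\Gamma_u$ is a $C^1$ hypersurface whose unit normal satisfies
$|N(x)-N(x')|\leq C\varrho(|x-x'|)$.

Under {\rm(H4)}, $\varrho(t)\leq C|\log t|^{-a}$ for $t\leq\frac12$. If
$f\in C^{0,\alpha}$, the hypersurface is of class $C^{1,\min\{\alpha,\gamma\}}$.
\item[(ii)] $\Sing(u)=\bigcup_{k=0}^{n-1}S_k$ (Definition \ref{strata}). Near each of
its points, $S_k$ is contained in a $k$-dimensional $C^1$ submanifold of $\R^n$.
\end{itemize}
\end{teo}

In \cite{Ger}, part (ii) requires (H4). Part (i) requires (H4) with $a>2$ and comes
with a larger modulus, comparable to $|\log t|^{1-a/2}$. The normal is there called
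``absolutely continuous'' with that modulus. We read this as uniform continuity,
since absolute continuity in the sense of Lebesgue can fail
(Remark \ref{notAC}).

The closest later work is by Focardi, Geraci and Spadaro \cite{FGeS}. They freeze the
coefficients, which avoids the Payne--Weinberger identity used in \cite{FGS,Ger}, and
they treat $\A\in W^{1,p}$, $p>n$, under the same conditions on $f$ as \cite{Ger}.
Andreucci and Focardi \cite{AF} reach H\"older matrices, which we do not consider, and
Sobral \cite{Sob} proves a Weiss formula for almost minimizers of more general
energies. The free boundary analysis in \cite{Ger,FGeS,AF} follows the scheme of
\cite{FGS}. It relies on the nondegeneracy theorem of Blank and Hao \cite{BH}, on
Caffarelli's classification of homogeneous global solutions, and on the epiperimetric
inequality of \cite{Weiss} (see \cite{CSV} for a direct proof of the latter).

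We assume none of these results. We use only basic facts on Sobolev spaces and harmonic
functions, the linear estimates listed in Section \ref{s:obst}, and Whitney's extension
theorem. There are three main simplifications.
\begin{itemize}
\item Nondegeneracy follows in a few lines from the local maximum principle
(Lemma \ref{nondeg}).
\item Homogeneous solutions are classified by the equality case of the Poincar\'e
inequality on the sphere, without convexity or $C^{1,1}$ bounds (Lemma \ref{class}).
\item At regular points we measure the $L^2$ distance from all half-space solutions,
\emph{translates included}. The linearized problem is the Dirichlet problem in a half
ball, and the whole second order Taylor polynomial of its solution is absorbed by
moving the half-space (Lemma \ref{decay}). This yields openness, uniqueness and the
modulus of the normal together, with no epiperimetric or boundary Harnack inequality.
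\end{itemize}

Several ideas are borrowed. The freezing in Sections \ref{s:W} and \ref{s:M} is that
of \cite[Section 6]{Mon03} and \cite{FGeS}. We combine it with the standard
computation on the unit ball (see \cite{Fig}), and add the comparison with $\Phi$ and
the estimate \eqref{lower}, which removes (H4) at singular points. Decay estimates
proved by contradiction, using a Caccioppoli inequality, were applied to this problem
by Monneau \cite{Mon09} and by Lindgren and Monneau \cite{LM}. Lemma \ref{decay} is a
variant of that method; compare also De Silva's improvement of flatness \cite{DS}.
Classifying blow-ups through their directional derivatives is familiar from arguments
based on the Alt--Caffarelli--Friedman formula \cite{PSU}, and Lemma \ref{nondeg} is an
iteration of De Giorgi type. The passage from Monneau's formula to the stratification
is the usual one \cite{Caf98,Mon03}. For $\A\equiv I_n$, Dini continuity of $f$ was
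already known to give $C^1$ regularity of the regular part \cite{Bl} and uniqueness of
blow-ups \cite{Mon09}, while mere continuity is not enough \cite{Bl}.

Sections \ref{s:prel} and \ref{s:obst} contain the preliminaries and the equation for
$u$. Section \ref{s:blow} proves compactness and nondegeneracy. Theorems \ref{Weiss}
and \ref{Monneau} are proved in Sections \ref{s:W} and \ref{s:M}. Blow-ups are
classified in Section \ref{s:class} and shown to be unique in Section \ref{s:uniq}.
Section \ref{s:FB} completes the proof of Theorem \ref{FB}.

\section{Preliminaries: Fractional Sobolev spaces}\label{s:prel}

From now on (H1)--(H3) are in force. Unless stated otherwise, constants depend only on
$n$, $\Om$, $s$, $p$, $\Theta$, $\Lambda$, $\|\A\|_{W^{1+s,p}}$, $c_0$, $\|f\|_\infty$
and $\sigma(1)$.

We use two facts on a smooth bounded open set $U$ \cite[Section 3.3]{Tri}. First,
$W^{s,p}(U)\hookrightarrow W^{\tau,q}(U)$ if $p\leq q<\infty$, $0<\tau<s$ and
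$\tau-\frac nq<s-\frac np$. Second, the trace is bounded from $W^{\tau,q}(U)$ to
$L^q(\partial U)$ if $\frac1q<\tau<1$.

Suppose that $sp\leq n$, as in \cite{Ger}. If $p>n$ let $t_0:=s$. If $p\leq n$ take any
$t_0\in\big(\frac{n-sp}{p(n-1)},\,s+1-\frac np\big)$; this interval is nonempty by
(H1). The exponent of \cite{Ger} is
\begin{equation}\label{Theta}
 \Theta:=\frac{np}{n-(s-t_0)p}.
\end{equation}
In both cases $\Theta>n$, $t_0>\frac1\Theta$ and $t_0-\frac n\Theta=s-\frac np$. If
instead $sp>n$, then $\A$ is Lipschitz and $\Theta$ may be any number in $(n,\infty)$.

\begin{lem}\label{trace}
We have $\A\in W^{1,\Theta}(\Om)\subset C^{0,\gamma}(\Om)$. If $0\in\Om$, then for
a.e.\ $r\in(0,\bar r)$
\begin{equation}\label{sphere}
 \int_{\partial B_1}|(\nabla\A)(ry)|\leq Cr^{-n/\Theta}.
\end{equation}
\end{lem}

\begin{proof}
The Lipschitz case is clear. Otherwise choose $\frac1\Theta<\tau<\min\{t_0,1\}$, so
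that $\nabla\A\in W^{\tau,\Theta}(\Om)$. For a.e.\ $r$ the trace of $\nabla\A$ on
$\partial B_r$ is its restriction, by smooth approximation and Fubini's theorem. By
the trace theorem and scaling, the integral is then at most
$C\|(\nabla\A)(r\,\cdot)\|_{W^{\tau,\Theta}(B_1)}
\leq Cr^{-n/\Theta}\|\nabla\A\|_{W^{\tau,\Theta}(B_r)}$.
\end{proof}

\section{The classical obstacle problem}\label{s:obst}

We recall three linear estimates. Let $B'\Subset B$ be balls, and let $w\in H^1(B)$
solve $\diw(\A\nabla w)=g\in L^\infty(B)$.
\begin{itemize}
\item[(E1)] If $w\geq0$ and $g\geq0$, then
$\sup_{B'}w+\|\nabla w\|_{L^2(B')}\leq C\|w\|_{L^2(B)}$.
\item[(E2)] If $w\geq0$, then $\sup_{B'}w\leq C(\inf_{B'}w+\|g\|_\infty)$.
\item[(E3)] $\|w\|_{C^{1,\gamma}(B')}+\|w\|_{H^2(B')}
\leq C(\|w\|_{L^2(B)}+\|g\|_\infty)$.
\end{itemize}
The constants depend on the balls and on the ellipticity, and in (E3) also on $\Theta$
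and $\|\A\|_{W^{1,\Theta}(B)}$. These are Caccioppoli's inequality and
\cite[Theorems 8.17, 8.18 and Corollary 8.36]{GT}. The $H^2$ bound follows from the
$C^1$ bound by the usual difference quotients, because
$|\nabla\A||\nabla w|\in L^2_{loc}$.

\begin{prop}\label{PDE}
The minimizer belongs to $C^{1,\gamma}_{loc}\cap H^2_{loc}(\Om)$ and solves
$\diw(\A\nabla u)=f\chi_{\{u>0\}}$.
\end{prop}

\begin{proof}
Let $0\leq\varphi\in C_c^\infty(\Om)$ and $t\downarrow0$. The competitor $u+t\varphi$
gives $\diw(\A\nabla u)\leq f$. The competitor $(u-t\varphi)^+\leq u$ gives
\[
 \int_\Om\langle\A\nabla u,\nabla u\rangle
 \leq\int_\Om\langle\A\nabla(u-t\varphi),\nabla(u-t\varphi)\rangle,
\]
whence $\diw(\A\nabla u)\geq0$. So (E3) applies. In the open set $\{u>0\}$ variations
of both signs are allowed, and the equation holds there. On $\{u=0\}$ we have
$\nabla u=0$, hence $\nabla^2u=0$ and $\diw(\A\nabla u)=0$ a.e.
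\end{proof}

\section{The blow-up method: Compactness and nondegeneracy}\label{s:blow}

For $x\in\Gamma_u$ let $\LL(x):=f(x)^{-1/2}\A(x)^{1/2}$ and
\[
 u_{x,r}(y):=\frac{u(x+r\LL(x)y)}{r^2},\qquad
 0<r<\bar r(x):=\min\Big\{1,\tfrac12\dist\big(0,\LL(x)^{-1}(\partial\Om-x)\big)\Big\}.
\]
Under \eqref{norm} we have $u_{0,r}=u_r$ and $\bar r(0)=\bar r$. The matrices
$\LL^{\pm1}$ are bounded, and $|\LL(x)-\LL(x')|\leq C\delta(|x-x'|)$.

\begin{prop}\label{freeze}
For $x\in\Gamma_u$ and $r<\bar r(x)$ we have
$\|u_{x,r}\|_{C^{1,\gamma}(B_1)}+\|u_{x,r}\|_{H^2(B_1)}\leq C$ and
\begin{equation}\label{frozen}
 \Delta u_{x,r}=\chi_{\{u_{x,r}>0\}}+g_{x,r},\qquad
 \|g_{x,r}\|_{L^2(B_1)}\leq C\delta(r).
\end{equation}
\end{prop}

\begin{proof}
In $B_2$ the function $U=u_{x,r}$ solves
$\diw(\tilde\A\nabla U)=\tilde f\chi_{\{U>0\}}$, where
\[
 \tilde\A(y):=\A(x)^{-1/2}\A(x+r\LL(x)y)\A(x)^{-1/2},\qquad
 \tilde f(y):=f(x+r\LL(x)y)/f(x).
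\]
By scaling,
$\|\tilde\A-I_n\|_{L^\infty(B_2)}+\|\nabla\tilde\A\|_{L^\Theta(B_2)}\leq Cr^\gamma$ and
$\|\tilde f-1\|_{L^\infty(B_2)}\leq C\omega(r)$. As $U\geq0$ and $U(0)=0$, (E2) bounds
$U$ in $B_{3/2}$, and (E3) gives the first claim. The second follows by expanding
\[
 g_{x,r}=(\tilde f-1)\chi_{\{U>0\}}+\diw\big((I_n-\tilde\A)\nabla U\big).\qedhere
\]
\end{proof}

\begin{lem}[Nondegeneracy]\label{nondeg}
There is $\theta=\theta(n,\Lambda,c_0)>0$ such that, if $B_r(x)\Subset\Om$ and
$\sup_{B_r(x)}u\leq\theta r^2$, then $u(x)=0$.
\end{lem}

\begin{proof}
Rescale to $x=0$, $r=1$, and let $m:=\sup_{B_1}u$. Test the equation with a nonnegative
cut-off function supported in $B_{7/8}$ and equal to $1$ on $B_{3/4}$. By (E1),
\[
 c_0\,|\{u>0\}\cap B_{3/4}|\leq C\|\nabla u\|_{L^2(B_{7/8})}\leq Cm .
\]
By (E1) again,
\[
 \sup_{B_{1/2}}u\leq C\|u\|_{L^2(B_{3/4})}
 \leq Cm\,|\{u>0\}\cap B_{3/4}|^{1/2}\leq Cm^{3/2}\leq\theta/4
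\]
if $\theta$ is small. Thus the hypothesis passes from $r$ to $r/2$, and iteration gives
$u(x)=0$.
\end{proof}

\begin{cor}[Compactness]\label{compact}
Let $x_k\to x$ in $\Gamma_u$ and $r_k\to0$. Along a subsequence, $u_{x_k,r_k}$ converges
in $C^1_{loc}(\R^n)$ to a function $w$ with
\begin{equation}\label{global}
 w\in C^1\cap H^2_{loc}(\R^n),\qquad w\geq0,\qquad \Delta w=\chi_{\{w>0\}},\qquad
 0\in\partial\{w>0\}.
\end{equation}
On any compact subset of the interior of $\{w=0\}$, the terms of this subsequence
eventually vanish.
\end{cor}

\begin{proof}
Since $u_{x,r}(y)=R^2u_{x,Rr}(y/R)$, Proposition \ref{freeze} gives bounds on every ball
$B_R$, and hence a limit $w\geq0$ in $C^1\cap H^2_{loc}$ with $w(0)=0$. By
\eqref{frozen}, $\Delta w=1$ in $\{w>0\}$, while $\nabla^2w=0$ a.e.\ on $\{w=0\}$. The
last assertion follows from Lemma \ref{nondeg}. As $x_k\in\Gamma_u$, it shows that $w$
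cannot vanish in a neighbourhood of $0$.
\end{proof}

The limits obtained with $x_k\equiv x$ are the \emph{blow-ups} at $x$.

\section{Weiss' quasi-monotonicity formula}\label{s:W}

In Sections \ref{s:W}--\ref{s:M} we fix $x\in\Gamma_u$ and write $u_r=u_{x,r}$,
$g_r=g_{x,r}$ and
\[
 z_r:=r\partial_ru_r=\langle y,\nabla u_r\rangle-2u_r,\qquad
 \Phi_0(r):=\Psi(u_r),\qquad
 J(r):=\int_0^r\frac{dt}t\int_{\partial B_1}z_t^2 .
\]
By Proposition \ref{freeze}, $u_r$, $\nabla u_r$ and $z_r$ are uniformly bounded on
$\overline{B_1}$.

\begin{lem}\label{W0}
The function $\Phi_0$ is $C^1$, and
\begin{equation}\label{Wid}
 \frac r2\,\Phi_0'(r)=\int_{\partial B_1}z_r^2-\int_{B_1}g_rz_r .
\end{equation}
The limit $\Phi_0(0^+)$ exists and is finite, and $J(r)<\infty$.
\end{lem}

\begin{proof}
Since $u\in H^2_{loc}$, the curve $r\mapsto u_r\in H^1(B_1)$ is $C^1$. Differentiating
and integrating by parts,
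\[
 \frac r2\,\Phi_0'(r)
 =\int_{B_1}\big(\langle\nabla u_r,\nabla z_r\rangle+z_r\big)
  -2\int_{\partial B_1}u_rz_r
 =\int_{\partial B_1}z_r^2+\int_{B_1}(1-\Delta u_r)z_r .
\]
As $z_r=0$ on $\{u_r=0\}$, \eqref{frozen} gives \eqref{Wid}. Hence the bounded function
$\Phi_0+C\sigma$ has derivative at least $\frac2r\int_{\partial B_1}z_r^2$, and the
other claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Weiss}]
Write $\Phi=\Phi_0+R_1-2R_2$, where
\[
 R_1(r):=\frac1{r^{n+2}}\int_{B_r}
 \big(\langle(\A-I_n)\nabla u,\nabla u\rangle+2(f-1)u\big),\qquad
 R_2(r):=\int_{\partial B_1}\langle(\A(ry)-I_n)y,y\rangle\,u_r^2 .
\]
The integrand of $R_1$ is continuous and bounded by $Cr^2\delta(r)$ on
$\overline{B_r}$. Thus $|R_1|+r|R_1'|\leq C\delta(r)$. As $\A\in W^{1,1}$, the function
$R_2$ is locally absolutely continuous and can be differentiated under the integral
sign. By \eqref{sphere},
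\[
 |R_2|+r|R_2'|\leq Cr^\gamma+Cr\int_{\partial B_1}|(\nabla\A)(ry)|\leq Cr^\gamma
 \qquad\text{for a.e.\ }r.
\]
Therefore $\Phi$ is locally absolutely continuous, and
\begin{equation}\label{compare}
 |\Phi-\Phi_0|\leq C\delta(r),\qquad r|\Phi'-\Phi_0'|\leq C\delta(r)\quad\text{a.e.}
\end{equation}
In particular $\Phi$ is bounded and $\Phi(0^+)=\Phi_0(0^+)$. Since
$|\A-I_n|+|\mu-1|\leq Cr^\gamma$ on $\partial B_r$, we also have
\[
 D(r):=\frac2{r^{n+2}}\int_{\partial B_r}
 \mu\Big(\langle\mu^{-1}\A\nu,\nabla u\rangle-2\frac ur\Big)^2
 \leq\frac2r\int_{\partial B_1}z_r^2+Cr^{\gamma-1}.
\]
By \eqref{Wid} and \eqref{compare}, $\Phi'\geq D-C\delta(r)/r$. Hence, for $C_4$ large,
\[
 e^{-C_3r^\gamma}F'=\Phi'+C_3\gamma r^{\gamma-1}\Phi+C_4\frac{\delta(r)}r\geq D .
\]
This is \eqref{W1}, and it implies monotonicity. Finally, the definition of $F$ gives
$|F-\Phi|\leq C\sigma$, with $C$ depending also on $C_3$. This yields \eqref{W2}.
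\end{proof}

\section{The blow-up method: Classification}\label{s:class}

\begin{lem}\label{class}
A $2$-homogeneous function $w$ satisfying \eqref{global} is of one of two types:
\begin{itemize}
\item[(A)] $w(y)=\frac12(\langle e,y\rangle^+)^2$ for a unit vector $e$;
\item[(B)] $w\in\PP$.
\end{itemize}
\end{lem}

\begin{proof}
If $|\{w=0\}|=0$, then $w-|y|^2/2n$ is harmonic and $2$-homogeneous, so $w\in\PP$.

Suppose that $|\{w=0\}|>0$. Let $\xi$ be orthogonal to the vector
$\int_{\partial B_1}\nabla w$, and put $\varphi:=\partial_\xi w$. This function is
continuous and $1$-homogeneous. Its restriction to $\partial B_1$ is in $H^1$ and has
mean zero. It is harmonic in $\{\varphi\neq0\}\subset\{w>0\}$, so
$-\Delta_{\partial B_1}\varphi=(n-1)\varphi$ on $\partial B_1\cap\{\varphi\ne0\}$. Test
this equation with $(|\varphi|-t)^+\operatorname{sign}\varphi$, which has compact
support in that set, and let $t\downarrow0$:
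\[
 \int_{\partial B_1}|\nabla_{\partial B_1}\varphi|^2
 =(n-1)\int_{\partial B_1}\varphi^2 .
\]
Now $n-1$ is the first nonzero eigenvalue of the sphere, and its eigenfunctions are
linear. So $\varphi$ is linear. It vanishes on the set $\{w=0\}$ of positive measure,
hence $\varphi\equiv0$.

Thus $w$ depends on one variable $t=\langle e,y\rangle$, and
$w=c_+(t^+)^2+c_-(t^-)^2$ with $c_\pm\in\{0,\frac12\}$. Exactly one of $c_\pm$ is
nonzero, since $w\not\equiv0$ and $|\{w=0\}|>0$.
\end{proof}

\begin{prop}\label{blowups}
Every blow-up $w$ at $x$ is of type {\rm(A)} or {\rm(B)}, and
$\Phi_0(0^+)=\Psi(w)$.
\end{prop}

\begin{proof}
From $z_r(\tau y)=\tau^2z_{\tau r}(y)$ we get
\begin{equation}\label{polar}
 \int_{B_R}z_r^2=\int_0^R\tau^{n+3}\Big(\int_{\partial B_1}z_{\tau r}^2\Big)d\tau .
\end{equation}
This is at most $R^{n+4}J(Rr)$, which tends to $0$ with $r$ by Lemma \ref{W0}. So
$\langle y,\nabla w\rangle=2w$, and Lemma \ref{class} applies. The last claim follows
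from the $C^1$ convergence.
\end{proof}

\begin{defi}\label{regsing}
We write $x\in\Reg(u)$ if some blow-up at $x$ is of type (A), and we set
$\Sing(u):=\Gamma_u\setminus\Reg(u)$.
\end{defi}

For both types, an integration by parts gives $\Psi(w)=\int_{B_1}w$. The integral of a
quadratic form over $B_1$ depends only on its trace. So $\Psi$ is a positive constant on
$\PP$, and takes half of that value on functions of type (A). Hence, for any $v\in\PP$,
\begin{equation}\label{energy}
 x\in\Sing(u)\iff\Phi_0(0^+)=\Psi(v)=\int_{B_1}v .
\end{equation}

\section{Monneau's quasi-monotonicity formula}\label{s:M}

\begin{prop}\label{M0}
Let $x\in\Sing(u)$, $v\in\PP$ and $M(r):=\int_{\partial B_1}(u_{x,r}-v)^2$. Then
\begin{equation}\label{Mid}
 \frac r2M'(r)\geq\Phi_0(r)-\Psi(v)-C\delta(r),
\end{equation}
and $M+C\sigma$ is nondecreasing on $(0,\bar r(x))$. The constants do not depend on $x$
or $v$.
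\end{prop}

\begin{proof}
On $\partial B_1$ we have $z_r=\partial_\nu u_r-2u_r$ and $\partial_\nu v=2v$. Green's
formulae and \eqref{frozen} give
\begin{align*}
 \int_{\partial B_1}u_rz_r
 &=\int_{B_1}\big(|\nabla u_r|^2+u_r\Delta u_r\big)-2\int_{\partial B_1}u_r^2
  =\Phi_0(r)-\int_{B_1}u_r+\int_{B_1}g_ru_r,\\
 \int_{\partial B_1}vz_r
 &=\int_{B_1}\big(v\Delta u_r-u_r\big)
  \leq\Psi(v)-\int_{B_1}u_r+\int_{B_1}g_rv .
\end{align*}
The difference of the left-hand sides is $\frac r2M'(r)$. As $\PP$ is bounded,
\eqref{Mid} follows.

Next, \eqref{polar} and Fubini's theorem give
\[
 \int_0^r\frac{dt}t\int_{B_1}z_t^2=\int_0^1\tau^{n+3}J(\tau r)\,d\tau\leq J(r).
\]
Integrating \eqref{Wid} and using $2g_tz_t\leq g_t^2+z_t^2$, we obtain
\begin{equation}\label{lower}
 \Phi_0(r)-\Phi_0(0^+)\geq2J(r)-J(r)-C\int_0^r\frac{\delta(t)^2}t\,dt
 \geq-C\sigma(1)\,\delta(r).
\end{equation}
By \eqref{energy}, \eqref{Mid} and \eqref{lower}, $M'(r)\geq-C\delta(r)/r$.
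\end{proof}

\begin{proof}[Proof of Theorem \ref{Monneau}]
The first claim is contained in Proposition \ref{M0}. Under (H4) the function $G$ is
finite by Fubini's theorem, and $\delta(r)+\sigma(r)\leq CrG'(r)$. The proof of Theorem
\ref{Weiss} showed that $|F-\Phi_0|\leq C(\delta+\sigma)$. So \eqref{Mid} implies
\eqref{M1} for $C_5$ large. The right-hand side of \eqref{M1} is nonnegative, because
$F$ is nondecreasing and $F(0^+)=\Phi_0(0^+)=\Psi(v)$.
\end{proof}

\section{The blow-up method: Uniqueness}\label{s:uniq}

In both cases we prove that the rescalings converge even when the base point moves.

\subsection{Singular points}

\begin{prop}\label{uniqsing}
For each $x\in\Sing(u)$ there is $v_x\in\PP$ such that $u_{x',t}\to v_x$ in
$C^1_{loc}(\R^n)$ as $t\to0$ and $x'\to x$ in $\Sing(u)$. In particular, $v_x$ is the
only blow-up at $x$, and $x\mapsto v_x$ is continuous.
\end{prop}

\begin{proof}
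Let $v_x=\lim_ju_{x,r_j}\in\PP$ be a blow-up. For fixed $j$, Proposition \ref{M0} at
$x'$ and the continuity of $x'\mapsto u_{x',r_j}$ give
\[
 \limsup_{x'\to x,\ t\to0}\int_{\partial B_1}(u_{x',t}-v_x)^2
 \leq\int_{\partial B_1}(u_{x,r_j}-v_x)^2+C\sigma(r_j).
\]
The right-hand side tends to $0$ as $j\to\infty$. Replacing $t$ by $Rt$, we see that
every limit of $u_{x',t}$ given by Corollary \ref{compact} equals $v_x$ on every sphere
$\partial B_R$.
\end{proof}

\subsection{Regular points}

Let $\Aff$ be the set of affine functions $\ell$ with $|\nabla\ell|=1$, and put
$h_\ell:=\frac12(\ell^+)^2$. These functions solve
$\Delta h_\ell=\chi_{\{h_\ell>0\}}$, and their family is invariant under translations and
quadratic rescalings. Define
\[
 E_x(r):=\min_{\ell\in\Aff}\|u_{x,r}-h_\ell\|_{L^2(B_1)},
\]
and let $\ell_{x,r}$ be a minimizer. For $0<\lambda<1$, scaling gives
\begin{equation}\label{scaling}
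 E_x(\lambda r)=\lambda^{-2-n/2}\min_{\ell\in\Aff}\|u_{x,r}-h_\ell\|_{L^2(B_\lambda)},
\end{equation}
and this minimum is attained at a function with the same gradient as
$\ell_{x,\lambda r}$.

\begin{lem}\label{halfspace}
{\rm(a)} If $x_k\to x$ in $\Gamma_u$, $r_k\to0$ and $E_{x_k}(r_k)\to0$, then
$\ell_{x_k,r_k}(0)\to0$.

{\rm(b)} If $\ell,\ell'\in\Aff$ and $\ell(0)\geq-\lambda/2$, then
$|\nabla\ell-\nabla\ell'|\leq C(n,\lambda)\|h_\ell-h_{\ell'}\|_{L^2(B_\lambda)}$.
\end{lem}

\begin{proof}
(a) Take any subsequence along which $u_{x_k,r_k}\to w$ as in Corollary \ref{compact}.
Then $h_{\ell_{x_k,r_k}}\to w\not\equiv0$ in $L^2(B_1)$, so the numbers
$\ell_{x_k,r_k}(0)$ are bounded. Every limit $\ell$ of $\ell_{x_k,r_k}$ satisfies
$h_\ell=w$ in $B_1$, and $0\in\partial\{w>0\}$ forces $\ell(0)=0$.

(b) By symmetry $\int_{B_\lambda}y\,h_\ell=m\nabla\ell$, where
\[
 m=\frac12\int_{B_\lambda\cap\{y_1>0\}}y_1
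 \Big[\big((\ell(0)+y_1)^+\big)^2-\big((\ell(0)-y_1)^+\big)^2\Big]\geq0 .
\]
This is nondecreasing in $\ell(0)$, so $m\geq c(n,\lambda)>0$. If $m'\geq0$ corresponds to
$\ell'$, then
\[
 m|\nabla\ell-\nabla\ell'|\leq|m\nabla\ell-m'\nabla\ell'|+|m'-m|
 \leq2|m\nabla\ell-m'\nabla\ell'|\leq C\|h_\ell-h_{\ell'}\|_{L^2(B_\lambda)}.\qedhere
\]
\end{proof}

Let $H$ be harmonic in $B_{1/2}$ with $\|H\|_{L^2(B_{1/2})}\leq2$, and let $T$ be its
second order Taylor polynomial at $0$. Interior estimates give
\begin{equation}\label{taylor}
 \lambda^{-2-n/2}\|H-T\|_{L^2(B_\lambda)}\leq C_n\lambda
 \qquad\text{for }0<\lambda\leq\tfrac14 .
\end{equation}
We fix $\lambda\leq\frac14$ such that $C_n\lambda<\lambda^\beta$.

\begin{lem}[Decay]\label{decay}
For every compact $K\subset\Gamma_u$ there is $\eps\in(0,\frac12)$ such that, if
$x\in K$, $r\leq\eps$ and $E_x(r)\leq\eps$, then
\[
 |\ell_{x,r}(0)|\leq\lambda/2\qquad\text{and}\qquad
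 E_x(\lambda r)\leq\lambda^\beta E_x(r)+\delta(r)/\eps .
\]
\end{lem}

\begin{proof}
Suppose that $(x_k,r_k)$ is a counterexample for $\eps=1/k$. Write $U_k$, $g_k$,
$\ell_k$, $E_k$ for $u_{x_k,r_k}$, $g_{x_k,r_k}$, $\ell_{x_k,r_k}$, $E_{x_k}(r_k)$. By
Lemma \ref{halfspace}(a), along a subsequence $\ell_k\to\ell=\langle e,\cdot\rangle$ and
$U_k$ converges as in Corollary \ref{compact}, with limit $h_\ell$ in $B_1$. So for large
$k$ it is the second conclusion that fails:
\begin{equation}\label{contra}
 \lambda^\beta E_k+k\,\delta(r_k)<E_{x_k}(\lambda r_k)\leq\lambda^{-2-n/2}E_k .
\end{equation}
In particular $E_k>0$, and $g_k/E_k\to0$ in $L^2(B_1)$.

Let $w_k:=(U_k-h_{\ell_k})/E_k$, so that $\|w_k\|_{L^2(B_1)}=1$. Since
$t\mapsto\chi_{\{t>0\}}$ is nondecreasing, \eqref{frozen} gives
$w_k\Delta w_k\geq w_kg_k/E_k$. Hence, for $\eta\in C_c^\infty(B_1)$,
\[
 \int\eta^2|\nabla w_k|^2\leq4\int|\nabla\eta|^2w_k^2+2\int\eta^2|w_kg_k|/E_k .
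\]
A subsequence therefore converges to some $w$, weakly in $H^1(B_{1/2})$ and strongly in
$L^2(B_{1/2})$.

On compact subsets of $B_{1/2}\cap\{\ell<0\}$, both $U_k$ and $h_{\ell_k}$ eventually
vanish, by Corollary \ref{compact}. So $w=0$ there, and $w$ has zero trace on
$\{\ell=0\}$. On compact subsets of $B_{1/2}\cap\{\ell>0\}$, both are eventually
positive, so $\Delta w_k=g_k/E_k$ and $w$ is harmonic there. The odd reflection $H$ of
$w|_{\{\ell>0\}}$ is thus harmonic in $B_{1/2}$. Its Taylor polynomial $T$ is odd across
$\{\ell=0\}$, so $T=\ell q$ with $q$ affine and $\nabla q\perp e$. By \eqref{taylor},
\[
 \lambda^{-2-n/2}\|w-\ell^+q\|_{L^2(B_\lambda)}\leq C_n\lambda .
\]

We now move the half-space. Let
$\ell_k':=(\ell_k+E_kq)/|\nabla\ell_k+E_k\nabla q|\in\Aff$. The denominator is
$1+o(E_k)$, because $\nabla\ell_k\to e\perp\nabla q$. Hence
$\ell_k'=\ell_k+E_kq+o(E_k)$, and $(h_{\ell_k'}-h_{\ell_k})/E_k\to\ell^+q$ uniformly in
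$B_1$. Using $\ell_k'$ in \eqref{scaling}, we find
\[
 \limsup_k\frac{E_{x_k}(\lambda r_k)}{E_k}
 \leq\lambda^{-2-n/2}\|w-\ell^+q\|_{L^2(B_\lambda)}<\lambda^\beta,
\]
which contradicts \eqref{contra}.
\end{proof}

\begin{prop}\label{uniqreg}
Let $x_0\in\Reg(u)$. There are an open neighbourhood $V$ of $x_0$, a constant $C$
depending also on $u$ and $x_0$, and a map $\varsigma:\Gamma_u\cap V\to\partial B_1$
with
\begin{equation}\label{modulus}
 |\varsigma(x)-\varsigma(x')|\leq C\varrho(|x-x'|),
\end{equation}
such that, for every $x\in\Gamma_u\cap V$,
\begin{equation}\label{conv}
 u_{x',t}\to\tfrac12\big(\langle\varsigma(x),\cdot\rangle^+\big)^2
 \quad\text{in }C^1_{loc}(\R^n)\qquad
 \text{as }t\to0\text{ and }x'\to x\text{ in }\Gamma_u .
\end{equation}
In particular, every point of $\Gamma_u\cap V$ is regular and has a unique blow-up.
\end{prop}

\begin{proof}
\emph{Iteration.} Take $\eps$ from Lemma \ref{decay} for a compact neighbourhood of
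$x_0$ in $\Gamma_u$. As $x_0$ is regular, there is $r_0\leq\eps$ with
$E_{x_0}(r_0)<\eps$ and $\delta(r_0)\leq(1-\lambda^\beta)\eps^2$. By continuity,
$E_x(r_0)<\eps$ for $x\in\Gamma_u\cap V$ if $V$ is small. Put $r_j:=\lambda^jr_0$. By
induction $E_x(r_j)\leq\eps$ for all $j$, so Lemma \ref{decay} applies at every step. It
gives
\[
 E_x(r_j)\leq C\sum_{i\leq j}\lambda^{(j-i)\beta}\delta(r_i),
\]
where from now on $C$ may depend on $\eps$ and $r_0$. Summing over $j\geq k$,
\begin{equation}\label{sum}
 \delta(r_k)+\sum_{j\geq k}E_x(r_j)
 \leq C\sum_{i\geq0}\min\big\{1,(r_k/r_i)^\beta\big\}\,\delta(r_i)\leq C\varrho(r_k).
\end{equation}
For the last inequality, compare the $i$-th term with the part of the integral
\eqref{rho} over $(r_i,2r_i)$.

Let $e_j(x):=\nabla\ell_{x,r_j}$. By \eqref{scaling} and Lemma \ref{halfspace}(b),
\[
 |e_{j+1}(x)-e_j(x)|\leq C\big(E_x(r_j)+E_x(r_{j+1})\big).
\]
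So $e_j(x)$ converges to a unit vector $\varsigma(x)$, and
\begin{equation}\label{dir}
 |e_j(x)-\varsigma(x)|\leq C\varrho(r_j).
\end{equation}

\emph{Proof of \eqref{modulus}.} Let $C_0\geq1$ bound the operator norm of $\LL^{-1}$.
After shrinking $V$, for distinct $x,x'\in\Gamma_u\cap V$ there is $j\geq0$ with
$r_{j+1}<4C_0|x-x'|\leq r_j$, and $\LL(x)^{-1}\LL(x')$ has norm at most $2$. The vector
$\zeta:=\LL(x)^{-1}(x'-x)/r_j$ satisfies $|\zeta|\leq\frac14$. For $y\in B_\lambda$, the
gradient bound in $B_1$ gives
\[
 u_{x',r_j}(y)=u_{x,r_j}\big(\zeta+\LL(x)^{-1}\LL(x')y\big)
 =u_{x,r_j}(\zeta+y)+O(\delta(r_j)).
\]
Apply Lemma \ref{halfspace}(b) to $\ell=\ell_{x',r_j}$ and
$\ell'=\ell_{x,r_j}(\zeta+\cdot)$:
\[
 |e_j(x')-e_j(x)|\leq C\big(E_{x'}(r_j)+E_x(r_j)+\delta(r_j)\big)\leq C\varrho(r_j).
\]
Together with \eqref{dir} and $r_j\leq C|x-x'|$, this gives \eqref{modulus}.

\emph{Proof of \eqref{conv}.} Let $h$ be the claimed limit. By \eqref{sum},
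\eqref{dir}, \eqref{modulus} and Lemma \ref{halfspace}(a), $u_{x',r_j}\to h$ in
$L^2(B_1)$ as $j\to\infty$ and $x'\to x$. Given $R>0$ and a small $t$, choose $j$ with
$r_{j+1}<Rt\leq r_j$. As $h$ is $2$-homogeneous,
\[
 \|u_{x',t}-h\|_{L^2(B_R)}\leq(R/\lambda)^{2+n/2}\|u_{x',r_j}-h\|_{L^2(B_1)}\to0 .
\]
By Corollary \ref{compact}, the convergence holds in $C^1_{loc}$.
\end{proof}

\section{Regularity of the free boundary}\label{s:FB}

\begin{defi}\label{strata}
For $x\in\Sing(u)$ write $v_x(y)=\langle\B_xy,y\rangle$ with $\B_x$ symmetric. We set
$S_k:=\{x\in\Sing(u):\dim\ker\B_x=k\}$.
\end{defi}

As $\B_x$ has trace $\frac12$, only $k=0,\dots,n-1$ can occur.

\begin{proof}[Proof of Theorem \ref{FB}]
Uniqueness of blow-ups and openness of $\Reg(u)$ are contained in Propositions
\ref{uniqsing} and \ref{uniqreg}.

(i) Let $x_0\in\Reg(u)$, and let $V$ be as in Proposition \ref{uniqreg}. For
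$x\in\Gamma_u\cap V$ put $N(x):=\LL(x)^{-1}\varsigma(x)/|\LL(x)^{-1}\varsigma(x)|$. Since
$\delta\leq C\varrho$ near $0$, \eqref{modulus} gives the stated modulus for $N$.

Fix $x\in\Gamma_u\cap V$ and $\kappa>0$. We claim that, for all $x'\in\Gamma_u$ and
$y\in\Om$ close enough to $x$,
\begin{equation}\label{cone}
 \begin{aligned}
 u(y)&>0&&\text{if }\ \langle y-x',N(x)\rangle>\kappa|y-x'|,\\
 u(y)&=0&&\text{if }\ \langle y-x',N(x)\rangle<-\kappa|y-x'|.
 \end{aligned}
\end{equation}
Indeed, write $y=x'+t\xi$ with $t>0$ and $|\xi|=1$, so that
$u(y)=t^2u_{x',t}(\LL(x')^{-1}\xi)$. For $x'$ near $x$, the point $\LL(x')^{-1}\xi$ lies
in a fixed compact subset of $\{\langle\varsigma(x),\cdot\rangle>0\}$ in the first case,
and of $\{\langle\varsigma(x),\cdot\rangle<0\}$ in the second. The claim follows from
\eqref{conv} and the last assertion of Corollary \ref{compact}. Both cones in
\eqref{cone} are open, so near $x$ they miss $\Gamma_u$:
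\begin{equation}\label{flat}
 |\langle y-x',N(x)\rangle|\leq\kappa|y-x'|
 \qquad\text{for all }x',y\in\Gamma_u\text{ close enough to }x.
\end{equation}

Take $x=x_0$ and $\kappa=\frac12$. Consider a small cylinder centred at $x_0$, with axis
$N(x_0)$ and height equal to its diameter. By \eqref{cone} with $x'=x_0$, $u$ is positive
on the top and zero on the bottom. So every segment joining them parallel to the axis
meets $\Gamma_u$. By \eqref{flat} it does so only once, and $\Gamma_u$ is a Lipschitz
graph in the cylinder. Letting $\kappa\to0$ in \eqref{flat}, we see that the graph is
differentiable at each of its points $x$, with normal $N(x)$. As $N$ is continuous, the
graph is $C^1$.

Under (H4), splitting \eqref{rho} at $r=\sqrt t$ gives
\[
 \varrho(t)\leq\sigma(\sqrt t)+t^{\beta/2}\sigma(1)\leq C|\log t|^{-a},
\]
where $C$ depends also on $a$ and on the integral in (H4). If $f\in C^{0,\alpha}$, then
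$\delta(r)\leq Cr^{\alpha'}$ with $\alpha':=\min\{\alpha,\gamma\}<\beta$, and
\eqref{rho} gives $\varrho(t)\leq Ct^{\alpha'}$.

(ii) Let $x_0\in S_k$ and $K:=\Sing(u)\cap\overline{B_r(x_0)}$ with $r$ small. This set
is compact, since $\Reg(u)$ is relatively open. The matrix $Q_x:=\B_x\LL(x)^{-1}$ is
continuous on $K$. We claim that
\begin{equation}\label{whitney}
 Q_x(x'-x)=o(|x'-x|)\qquad\text{uniformly for }x,x'\in K .
\end{equation}
Let $x_i\in K$ and $x_i'=x_i+t_i\xi_i\in K$, with $t_i\downarrow0$ and $|\xi_i|=1$. We
may assume that $x_i\to x\in K$ and $\xi_i\to\xi$. Since $\nabla u(x_i')=0$, the gradient
of $u_{x_i,t_i}$ vanishes at $\LL(x_i)^{-1}\xi_i$. By Proposition \ref{uniqsing},
$\nabla v_x(\LL(x)^{-1}\xi)=0$. Hence $Q_{x_i}\xi_i\to Q_x\xi=0$, which proves
\eqref{whitney}.

Whitney's extension theorem \cite[Section 6.5]{EG} states that, for a continuous matrix
field $Q$ satisfying \eqref{whitney} on a compact set $K$, there is
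$Z\in C^1(\R^n;\R^n)$ with $Z=0$ and $\nabla Z=Q$ on $K$. As $Q_{x_0}$ has rank $n-k$,
some $n-k$ components of $Z$ have independent gradients at $x_0$. Their common zero set
contains $K$, and near $x_0$ it is a $k$-dimensional $C^1$ submanifold by the implicit
function theorem.
\end{proof}

\begin{oss}
Estimate \eqref{sphere} was used only to compare $\Phi'$ with $\Phi_0'$. So Theorem
\ref{FB} holds, with the same proof, if (H1) is replaced by $\A\in W^{1,\Theta}$ for some
$\Theta\in(n,\infty)$.
\end{oss}

\begin{oss}\label{notAC}
The normal need not be absolutely continuous in the sense of Lebesgue, even if
$\A\equiv I_2$ and $f$ is H\"older continuous. Let $U\subset\R^2$ be the region above the
graph of a $C^{1,\alpha}$ function whose derivative is nowhere differentiable, with
$0\in\partial U$. Let $d$ be positive and harmonic in $U\cap B_1$ and vanish on
$\partial U\cap B_1$. By the boundary Schauder estimate and Hopf's lemma in
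$C^{1,\alpha}$ domains, $|\nabla d|^2$ extends to a positive $C^{0,\alpha}$ function $f$
near $0$. Then $u:=\frac12d^2\chi_U$ solves $\Delta u=f\chi_{\{u>0\}}$ in a small disc,
so it minimizes the convex energy $\mathcal E$ there. Its free boundary is $\partial U$.
All its points are regular, and its normal is nowhere differentiable.
\end{oss}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AF} G.~Andreucci, M.~Focardi, \emph{The classical obstacle problem with
H\"older continuous coefficients}, Nonlinear Anal. 226 (2023), 113139.

\bibitem{Bl} I.~Blank, \emph{Sharp results for the regularity and stability of the free
boundary in the obstacle problem}, Indiana Univ. Math. J. 50 (2001), 1077--1112.

\bibitem{BH} I.~Blank, Z.~Hao, \emph{The mean value theorem and basic properties of the
obstacle problem for divergence form elliptic operators}, Comm. Anal. Geom. 23 (2015),
129--158.

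\bibitem{Caf77} L.~A.~Caffarelli, \emph{The regularity of free boundaries in higher
dimensions}, Acta Math. 139 (1977), 155--184.

\bibitem{Caf98} L.~A.~Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal.
Appl. 4 (1998), 383--402.

\bibitem{CSV} M.~Colombo, L.~Spolaor, B.~Velichkov, \emph{A logarithmic epiperimetric
inequality for the obstacle problem}, Geom. Funct. Anal. 28 (2018), 1029--1061.

\bibitem{DS} D.~De Silva, \emph{Free boundary regularity for a problem with right hand
side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of
Functions}, CRC Press, 1992.

\bibitem{Fig} A.~Figalli, \emph{Free boundary regularity in obstacle problems},
Journ\'ees \'Equations aux d\'eriv\'ees partielles (2018), Expos\'e II.

\bibitem{FGS} M.~Focardi, M.~S.~Gelli, E.~Spadaro, \emph{Monotonicity formulas for
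obstacle problems with Lipschitz coefficients}, Calc. Var. Partial Differential Equations
54 (2015), 1547--1573.

\bibitem{FGeS} M.~Focardi, F.~Geraci, E.~Spadaro, \emph{Quasi-monotonicity formulas for
classical obstacle problems with Sobolev coefficients and applications}, J. Optim. Theory
Appl. 184 (2020), 125--138.

\bibitem{Ger} F.~Geraci, \emph{The classical obstacle problem with coefficients in
fractional Sobolev spaces}, arXiv:1709.01003.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, Springer, 2001.

\bibitem{LM} E.~Lindgren, R.~Monneau, \emph{Pointwise estimates for the heat equation.
Application to the free boundary of the obstacle problem with Dini coefficients},
arXiv:1108.3161.

\bibitem{Mon03} R.~Monneau, \emph{On the number of singularities for the obstacle problem
in two dimensions}, J. Geom. Anal. 13 (2003), 359--389.

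\bibitem{Mon09} R.~Monneau, \emph{Pointwise estimates for Laplace equation. Applications
to the free boundary of the obstacle problem with Dini coefficients}, J. Fourier Anal.
Appl. 15 (2009), 279--335.

\bibitem{PSU} A.~Petrosyan, H.~Shahgholian, N.~Uraltseva, \emph{Regularity of Free
Boundaries in Obstacle-Type Problems}, Grad. Stud. Math. 136, Amer. Math. Soc., 2012.

\bibitem{Sob} A.~Sobral, \emph{On a Weiss-type almost monotonicity formula},
arXiv:2604.12712.

\bibitem{Tri} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Weiss} G.~S.~Weiss, \emph{A homogeneity improvement approach to the obstacle
problem}, Invent. Math. 138 (1999), 23--50.

\end{thebibliography}
}

\end{document}
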